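\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{\bf H\"older continuity of the time derivative\\ and classical solutions\\ for the fast $p$-Laplacian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that bounded local weak solutions of the fast diffusion equation $\partial_tu=\Delta_pu$ have a H\"older continuous time derivative if $7/4\le p<2$, in every dimension, and if $3/2<p<2$ in the plane. The estimate is scale invariant, its constants depend only on $n$ and $p$, and nothing is assumed on the sign of $u$ or on its critical set. In dimensions two and three the second space derivatives are then H\"older continuous as well, so that these weak solutions are classical.

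For every $p\in(3/2,2)$ and every $n$ we reduce the estimate to a Liouville property of $p$-harmonic functions at the single growth rate $p/(p-1)$. We prove this property in the ranges above.
\end{abstract}

\section{Introduction}

We consider the equation
\begin{equation}\label{PLE}
\partial_tu=\Delta_pu:=\dv(|\nabla u|^{p-2}\nabla u),\qquad 1<p<2,
\end{equation}
in an open subset of $\RR^n\times\RR$. Our question is whether a weak solution satisfies it in the ordinary sense, with both sides continuous.

Bonforte, Iagar and V\'azquez \cite{BIV} obtained sharp local bounds for the solutions on both sides of the critical exponent $p_c=2n/(n+1)$. They also considered the time derivative, and concluded that bounded weak solutions are strong, with $u_t\in L^2_{\rm loc}$. Further integral estimates for $u_t$ are found in \cite{CM,FPS,Li1}. The spatial gradient of a bounded solution has long been known to be H\"older continuous \cite{DF,DiB,IJS}, so $u$ is smooth wherever $\nabla u\ne0$. The difficulty lies on the critical set. There the diffusivity $|\nabla u|^{p-2}$ is infinite, and the linear equation solved by $u_t$ has no upper ellipticity bound.

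Pointwise information on $u_t$ is recent. Lee, Lian, Yun and Zhang \cite{LLYZ} proved that it is locally bounded for $p>2$; for interior bounds in the degenerate and singular settings see \cite{TD}. Kim and Yun \cite{KY} then proved that $u_t$ is H\"older continuous for $p>2$. They use the solution of the $C^{p'}$-conjecture \cite{LO}: when $p>2$, a $p$-harmonic function is flatter at a critical point than $|x|^{p'}$, $p'=p/(p-1)$. The size of $u_t$ therefore dictates the size of $u$ near such a point.

For $p<2$ this is false. In the plane a $p$-harmonic function may vanish at a saddle point to an order smaller than $p'$ \cite{IM}. Near such a point $u_t$ is negligible in \eqref{PLE}, and its regularity is governed by the linearization around an unknown $p$-harmonic function. For $n\ge3$ it is not even known whether the gradient of a nonconstant $p$-harmonic function can vanish on an open set. To our knowledge, the continuity of $u_t$ has not been proved for any $p<2$ in any dimension $n\ge2$.

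We prove it here for $7/4\le p<2$ in all dimensions and for $3/2<p<2$ in the plane. The proof rests on a \textsl{Hardy inequality with the weight $|\nabla u|^{-1/2}$}, which dominates the diffusivity precisely when $p>3/2$. We establish this inequality in two opposite regimes. If $u_t$ has the natural size of $\Delta_pu$, it comes from the equation. If $u_t$ is much smaller, it comes from a form of \textsl{unique continuation at low frequency}: a solution that is steeper than $|x|^{p'}$ at one scale stays so at all smaller scales and at all nearby points. The result does not cover the whole interval $1<p<2$; Section~\ref{sec.pan} says what remains open.

\medskip
\noindent\textbf{Organization of the paper.} The results are stated in Section~\ref{sec.main}. The proofs are divided as follows.

\textsc{Difference quotients.} Section~\ref{sec.dq} shows that a one-sided bound on a single difference quotient in time gives nearly the same bound on $u_t$.

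\textsc{Hardy inequalities.} The two inequalities are proved in Section~\ref{sec.hardy}.

\textsc{Oscillation of $u_t$.} In Section~\ref{sec.osc} each of them is turned into a reduction of oscillation. Section~\ref{sec.iter} joins the two regimes by an iteration in intrinsic cylinders.

\textsc{The Liouville property.} Section~\ref{sec.liou} verifies the elliptic hypothesis needed in that iteration.

\textsc{Classical solutions and open problems.} Second derivatives are treated in Section~\ref{sec.class}, and Section~\ref{sec.pan} surveys the ranges of $p$. The Appendix states the known estimates that we use.

\section{Statements of the main results}\label{sec.main}

\subsection{Solutions and notation}

A \emph{local weak solution} in $\Omega\times I$ is a function $u\in C_{\rm loc}(I;L^2_{\rm loc}(\Omega))\cap L^p_{\rm loc}(I;W^{1,p}_{\rm loc}(\Omega))$ satisfying \eqref{PLE} in the sense of distributions. A locally bounded solution is identified with its continuous representative. From now on $3/2<p<2$, and
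\[
\theta=p-1,\qquad \kappa=2-p,\qquad p'=p/\theta,\qquad\text{so that}\quad \kappa<\tfrac12<\theta,\quad 2<p'<3 .
\]
We write $Q_r=B_r\times(-r,0]$; note that the height is $r$.

\subsection{Continuity of the time derivative}

\begin{theorem}\label{main}
Assume that
\[
n\ge1\ \text{ and }\ \tfrac74\le p<2,\qquad\text{or}\qquad n\le2\ \text{ and }\ \tfrac32<p<2 .
\]
Then every locally bounded weak solution $u$ of \eqref{PLE} has a locally H\"older continuous time derivative. More precisely, let $K,R>0$ and $\tau=K^{2-p}R^p$. Suppose that $B_{2R}(x_0)\times(t_0-2\tau,t_0]$ is compactly contained in the domain of $u$ and that $|u|\le K$ there. Then
\begin{equation}\label{mainest}
|u_t(x,t)|\le C\,\frac K\tau,\qquad
|u_t(x,t)-u_t(y,s)|\le C\,\frac K\tau\left(\frac{|x-y|}{R}+\frac{|t-s|}{\tau}\right)^{\alpha}
\end{equation}
in $B_{R/4}(x_0)\times(t_0-\tau/4,t_0]$, where $C$ and $\alpha\in(0,1)$ depend only on $n$ and $p$.
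\end{theorem}

\begin{corollary}\label{classical}
Let $n=3$ and $7/4\le p<2$, or $n\le2$ and $3/2<p<2$. Then locally bounded weak solutions are classical: $u_t$ and $D^2u$ exist everywhere and are locally H\"older continuous in $(x,t)$. Moreover $D^2u=0$ wherever $\nabla u=0$.
\end{corollary}

\noindent\textbf{Remarks.} (i) The exponent $p_c$ plays no role. For $n\ge7$ the theorem covers the whole range $p_c\le p<2$, and for $n\ge8$ also a part of the very fast range $p<p_c$.

\noindent(ii) The local smoothing effect of \cite{BIV} supplies the bound $K$ when the initial trace is in $L^r_{\rm loc}$, with $r\ge1$ and $r>n(2-p)/p$. The results also apply to the large solutions constructed there.

\subsection{A Liouville property}

\begin{definition}
The pair $(n,p)$ has \emph{property (L)} if $h=0$ is the only $p$-harmonic function in $\RR^n$ such that, for some $C$,
\begin{equation}\label{growth}
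|h(x)|\le C|x|^{p'}\qquad\text{for all }x\in\RR^n .
\end{equation}
\end{definition}

The bound \eqref{growth} is imposed both at the origin and at infinity. Thus (L) is a non-resonance condition, and it allows entire solutions of smaller growth. Theorem~\ref{main} is the combination of the next two statements.

\begin{theorem}\label{reduction}
Let $n\ge1$ and $3/2<p<2$. If $(n,p)$ has property (L), then the conclusions of Theorem~\ref{main} hold.
\end{theorem}

\begin{theorem}\label{liouville}
Property (L) holds for all $n$ if $7/4\le p<2$, and for $n\le2$ if $3/2<p<2$.
\end{theorem}

\subsection{The regularized equation}

In Sections~\ref{sec.dq}--\ref{sec.iter} a \emph{solution} is a smooth solution of
\begin{equation}\label{reg}
u_t=\dv(\rho^{p-2}\nabla u),\qquad \rho=(|\nabla u|^2+\e^2)^{1/2},
\end{equation}
for some $\e>0$. Constants may always depend on $n$ and $p$, and never depend on $\e$. The function $w=u_t$ satisfies
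\begin{equation}\label{lin}
w_t=\dv(A\nabla w),\qquad A=\rho^{-\kappa}\Big(I-\kappa\,\frac{\nabla u\otimes\nabla u}{\rho^2}\Big),\qquad \theta\rho^{-\kappa}I\le A\le\rho^{-\kappa}I .
\end{equation}
We measure the size of a time slice by
\[
O(x,t,s)=\osc_{B_s(x)}u(\cdot,t)+\e s,\qquad \Psi(x,t,s)=s^{-p'}O(x,t,s),
\]
and omit $t$, or both $x$ and $t$, when they are fixed. For $r,a>0$ the function
\begin{equation}\label{scal}
u_{r,a}(x,t)=a^{-1}u(rx,\,r^pa^\kappa t)
\end{equation}
solves \eqref{reg} with parameter $r\e/a$. This scaling multiplies $w$ by $r^pa^{-\theta}$ and $O$ by $a^{-1}$.

\section{From difference quotients to the time derivative}\label{sec.dq}

The next proposition is used twice. It bounds $u_t$, and it later gives a positive lower bound for $u_t$ when $u_t$ is large on most of a cylinder.

\begin{proposition}\label{dq}
Let $u$ be a solution in $Q_1$ with $|u|\le\Lambda$ and $\rho\le\Lambda$. There are $\tau_0\in(0,1/8)$ and $C$, depending on $\Lambda$, such that if $\tau\le\tau_0$, $r\in[1/4,3/4]$, $L\in\RR$ and
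\[
u(x,t)-u(x,t-\tau)\le L\tau\qquad\text{in }Q_r,
\]
then $u_t\le L+C\tau^{1/32}$ in $Q_{r-1/8}$.
\end{proposition}

\begin{proof}
Let $h$ be small and $d=h^{1/32}$. We claim that, for $r\in[1/8,3/4]$ and some $C_*=C_*(n)$,
\begin{equation}\label{halve}
u(t)-u(t-2h)\le 2Lh\ \text{ in }Q_r\quad\Longrightarrow\quad u(t)-u(t-h)\le(L+C_*d)h\ \text{ in }Q_{r-C_*d}.
\end{equation}
The proposition follows by applying \eqref{halve} with $h=2^{-i}\tau$, $i=1,2,\dots$, because the corresponding numbers $d$ add up to $C\tau^{1/32}$.

Assume the left-hand side of \eqref{halve}. For $\ell\ge L$ and $s\le r$ put
\[
z_\ell=\big(u(t)-u(t-h)-\ell h\big)_+,\qquad Y(\ell,s)=\iint_{Q_s}z_\ell^p .
\]
Since $Lh\ge-\Lambda$, we have $z_\ell\le3\Lambda$. Also $|\nabla z_\ell|\le2\Lambda$, and the assumption gives
\begin{equation}\label{disj}
z_\ell(x,t)\,z_\ell(x,t-h)=0\qquad\text{in }Q_r .
\end{equation}

\noindent\textbf{Step 1. Energy.} Let $J_\ell$ be the difference of the fluxes $\rho^{p-2}\nabla u$ at the times $t$ and $t-h$, multiplied by the indicator of $\{z_\ell>0\}$. Kato's inequality and the usual monotonicity inequalities for $p<2$ give
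\[
\partial_tz_\ell\le\dv J_\ell,\qquad |\nabla z_\ell|^2+|J_\ell|^{p'}\le C\,J_\ell\cdot\nabla z_\ell .
\]
Test with $z_\ell\eta^2$, where $\eta$ is a cutoff. Young's inequality, with $\eta^{p'}\le\eta^2$ and $z_\ell^2\le Cz_\ell^p$, yields
\begin{equation}\label{cacc}
\sup_{-(s-d)<t\le0}\int_{B_{s-d}}z_\ell^2+\iint_{Q_{s-d}}\big(|\nabla z_\ell|^2+|J_\ell|^{p'}\big)\le Cd^{-2}\,Y(\ell,s).
\end{equation}

\noindent\textbf{Step 2. Gain of a power of $h$.} Write $Y=Y(\ell,s)$, $z=z_{\ell+d}$ and $J=J_{\ell+d}$. The set $\{z>0\}\cap Q_s$ has measure at most $(hd)^{-p}Y$. By \eqref{cacc} and H\"older's inequality, the norms on $Q_{s-d}$ satisfy
\[
\|J\|_{p'}\le Cd^{-1}Y^{1/p'},\qquad
\|\nabla z\|_p\le C(d^{-2}Y)^{\frac12}\big((hd)^{-p}Y\big)^{\frac1p-\frac12}\le Cd^{-2}h^{\frac p2-1}Y^{1/p}.
\]
Let $\eta=\eta(x)$ be a cutoff between $B_{s-2d}$ and $B_{s-d}$. By \eqref{disj},
\[
\int z(t)^2\eta^2=\int\big(z(t)-z(t-h)\big)z(t)\eta^2\le\int_{t-h}^t\!\int|J(t')|\,\big|\nabla(z(t)\eta^2)\big|\,dx\,dt' .
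\]
Integrating in $t$, and using $h\le d$, we get
\[
\iint_{Q_{s-2d}}z^2\le Ch\|J\|_{p'}\big(\|\nabla z\|_p+d^{-1}\|z\|_p\big)\le Cd^{-3}h^{p/2}\,Y .
\]
Now $z_{\ell+2d}^p\le(hd)^{p-2}z^2$ and $3p/2-2>1/4$. Hence
\[
Y(\ell+2d,s-2d)\le Cd^{-4}h^{\frac{3p}2-2}\,Y(\ell,s)\le Ch^{1/8}\,Y(\ell,s).
\]

\noindent\textbf{Step 3. Conclusion.} Apply this $m=16n+48$ times, starting from $Y(L,r)\le C$. With $\ell=L+2md$ we obtain $Y(\ell,r-2md)\le Ch^{2n+6}$. By \eqref{cacc}, the integral of $z_\ell^2$ over each time slice of $Q_{r-(2m+1)d}$ is at most $Ch^{2n+5}$. If $z_\ell\ge h^2$ at a point of $Q_{r-(2m+2)d}$, the bound on $\nabla z_\ell$ makes one of these integrals at least $ch^{2n+4}$. This is impossible for small $h$, so \eqref{halve} holds with $C_*=2m+2$.
\end{proof}

\section{Hardy inequalities for the diffusivity}\label{sec.hardy}

In this section the time is fixed, and $\vp$ is a Lipschitz function with compact support in $B_1$. Put
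\[
q=2\theta-\tfrac12>0,\qquad I(\vp)=\int\rho^{q-2}|D^2u|^2\vp^2 .
\]

\begin{lemma}\label{bochner}
If $\rho\le\Lambda$ in $B_1$, then, with $C=C(\Lambda)$,
\begin{align}
\int\rho^{-1/2}w^2\vp^2&\le C\int\big(|\nabla\vp|^2+\vp^2|\nabla w|\big),\label{hardyP}\\
I(\vp)&\le C\int|\nabla\vp|^2+C\|w\|_{L^\infty(B_1)}^2\int\rho^{-1/2}\vp^2 .\label{second}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma=p-\frac12$. Then $1<\gamma<2$ and $\gamma-\kappa=q$. The derivatives $u_k=\partial_ku$ satisfy $\dv(A\nabla u_k)=\partial_kw$. Since $\nabla\rho=\sum_k(u_k/\rho)\nabla u_k$, the Cauchy--Schwarz inequality gives
\[
\sum_kA\nabla u_k\cdot\nabla(\rho^{\gamma-2}u_k)
=\rho^{\gamma-2}\Big(\sum_kA\nabla u_k\cdot\nabla u_k-(2-\gamma)A\nabla\rho\cdot\nabla\rho\Big)
\ge(\gamma-1)\theta\rho^{q-2}|D^2u|^2 .
\]
Testing with $\rho^{\gamma-2}u_k\vp^2$, summing in $k$ and using Young's inequality, we find
\[
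I(\vp)\le C\int\rho^q|\nabla\vp|^2+C|X|,\qquad X=\int\vp^2\rho^{\gamma-2}\,\nabla u\cdot\nabla w .
\]
We have $|X|\le C\int\vp^2|\nabla w|$. The equation gives $|w|\le C\rho^{-\kappa}|D^2u|$, that is, $\rho^{-1/2}w^2\le C\rho^{q-2}|D^2u|^2$. This proves \eqref{hardyP}.

For \eqref{second} we integrate $X$ by parts. As $\gamma-1=\frac q2-\frac14$,
\[
|X|\le C\|w\|_\infty\int\rho^{-1/4}|\vp|\,\Big(\rho^{q/2}|\nabla\vp|+\rho^{q/2-1}|D^2u|\,|\vp|\Big),
\]
and we conclude by Young's inequality.
\end{proof}

Inequality \eqref{hardyP} is useful where $|w|$ is bounded below. When $w$ is small we use a doubling property of $u$ instead.

\begin{lemma}\label{hardyE}
Let $u$ be a solution in $B_3$ such that $O(0,3)\le\Lambda$ and
\begin{equation}\label{doubling}
O(x,s)\ge s^{p'}/\Lambda,\qquad O(x,2s)\le\Lambda\,O(x,s)\qquad\text{for }x\in B_1,\ 0<s\le1 .
\end{equation}
There are $m_0\in(0,1/4)$ and $C$, depending on $\Lambda$, such that if $|w|\le m_0$ in $B_3$, then $\rho\le C$ in $B_1$ and
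\[
\int\rho^{-1/2}\vp^2\le C\int|\nabla\vp|^2 .
\]
\end{lemma}

\begin{proof}
Let $x\in B_1$, $s\le1/2$ and $S(x,s)=\sup_{B_s(x)}\rho$. Clearly $O(x,s)\le3sS(x,s)$. The elliptic estimate \eqref{ell} and \eqref{doubling} give
\begin{equation}\label{local}
S(x,2s)+s^{\alpha_0}[\rho]_{C^{\alpha_0}(B_{2s}(x))}\le C\,\frac{O(x,s)}s\le C\,S(x,s),\qquad S(x,s)\ge c\,s^{1/\theta}.
\end{equation}
In particular $\rho\le C$ in $B_1$, and $S(x,1/2)>4\lambda_0$ for some $\lambda_0=\lambda_0(\Lambda)>0$.

Let $\lambda=2^{-i}\lambda_0$, $i\ge0$, and let $x\in E_\lambda=B_1\cap\{\lambda/2<\rho\le\lambda\}$. Choose $s<1/2$ with $S(x,s)=4\lambda$, and put $B=B_{2s}(x)$. By \eqref{local} we have $s\le C\lambda^\theta$, and each of the sets $B\cap\{\rho\le2\lambda\}$ and $B\cap\{\rho\ge3\lambda\}$ contains a ball of radius $cs$. Let $\chi=\min\{1,(\rho/\lambda-2)_+\}$. Each of the functions $\vp\chi$ and $\vp(1-\chi)$ vanishes on one of these balls. Poincar\'e's inequality, applied to both, gives
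\[
\int_B\vp^2\le Cs^2\int_B\big(|\nabla\vp|^2+\vp^2|\nabla\chi|^2\big).
\]
We multiply by $\lambda^{-1/2}$ and use $s^2\lambda^{-1/2}\le C\lambda^q$. By Besicovitch's theorem, $E_\lambda$ is covered by balls $B$ of this kind with bounded overlap. Therefore
\[
\int_{E_\lambda}\rho^{-1/2}\vp^2\le C\lambda^q\int|\nabla\vp|^2+C\int_{\{2\lambda<\rho<3\lambda\}}\rho^{q-2}|D^2u|^2\vp^2 .
\]
Sum in $i$ and add the contribution of $\{\rho>\lambda_0\}$, which is at most $C\int\vp^2\le C\int|\nabla\vp|^2$. With \eqref{second} we arrive at
\[
\int\rho^{-1/2}\vp^2\le C\int|\nabla\vp|^2+CI(\vp)\le C\int|\nabla\vp|^2+Cm_0^2\int\rho^{-1/2}\vp^2 .
\]
The last integral is finite because $\rho\ge\e$, and it is absorbed if $m_0$ is small.
\end{proof}

\section{Reduction of the oscillation of $u_t$}\label{sec.osc}

\subsection{A positivity lemma}

A Hardy inequality can replace the missing upper bound on $A$ in the method of De Giorgi and Moser.

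\begin{lemma}\label{posit}
Let $u$ be a solution in $Q_1$ with $\rho\le\Lambda$. Let $v=aw+b$, with $a,b\in\RR$, satisfy $v\le1$ in $Q_1$. Assume that at every time
\begin{equation}\label{H}
\int\rho^{-1/2}\vp^2\le\Lambda\int\big(|\nabla\vp|^2+\vp^2+\vp^2|\nabla v|^2\big)
\end{equation}
for all Lipschitz $\vp$ with compact support in $B_1$ that vanish on $\{v\le0\}$. If $|\{v\le0\}\cap Q_{1/2}|\ge\mu>0$, then
\[
v\le1-c\qquad\text{in }Q_\delta,
\]
where $c,\delta\in(0,1/8]$ depend only on $\Lambda$ and $\mu$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Energy and supremum estimates.} Let $\psi$ be convex and Lipschitz on $(-\infty,1]$, with $\psi=0$ on $(-\infty,0]$ and $0\le\psi\le\psi'$. Then $g=\psi(v)$ is a subsolution of \eqref{lin}, and $g|\nabla v|\le|\nabla g|$. Let $\zeta$ be a cutoff vanishing near the parabolic boundary of $Q_1$, with $1+|\nabla\zeta|+|\zeta_t|\le D$. Put $m=1/(1-2\kappa)$ and $\eta=\zeta^m$. Testing with $g\eta^2$ gives
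\[
\sup_t\int g^2\eta^2+\iint|\nabla g|^2\eta^2\le C\iint g^2\big(\rho^{-\kappa}|\nabla\eta|^2+\eta|\eta_t|\big).
\]
Since $2\kappa<1$, for every $\sigma>0$ we have
\[
\rho^{-\kappa}|\nabla\eta|^2\le m^2D^2\big(\rho^{-1/2}\eta^2\big)^{2\kappa}\le\sigma\rho^{-1/2}\eta^2+C_\sigma D^{2m}\mathbf 1_{\supp\zeta}.
\]
Use \eqref{H} with $\vp=g\eta$ and take $\sigma$ small. The result is
\begin{equation}\label{energy}
\sup_t\int g^2\eta^2+\iint\big(|\nabla g|^2+\rho^{-1/2}g^2\big)\eta^2\le CD^{2m}\iint_{\supp\zeta}g^2 .
\end{equation}
No weight appears on the right. For $k\ge0$ the function $(\psi-k)_+$ is again admissible, so \eqref{energy} holds for all the truncations $(g-k)_+$. De Giorgi's iteration then gives
\begin{equation}\label{sup}
\sup_{Q_\delta}g\le C(\Lambda,\delta)\,\|g\|_{L^2(Q_{2\delta})},\qquad 0<\delta\le1/8 .
\end{equation}
The choice $g=v_+$ in \eqref{energy} also shows that
\begin{equation}\label{weight}
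\iint_{Q_{3/4}\cap\{v>1/2\}}\rho^{-\kappa}\le C .
\end{equation}

\noindent\textbf{Step 2. The logarithm.} Fix $\delta=\delta(\mu)\le1/8$ with $4\delta|B_{1/2}|\le\mu$, and let $t_1=-2\delta$. The set $\Sigma$ of times in $(-1/2,t_1)$ at which $|\{v\le0\}\cap B_{1/2}|\ge\mu/2$ has measure at least $\mu/(4|B_{1/2}|)$. For $0<\sigma<1/2$ take
\[
\psi(s)=\Big(\log\frac1{2(1+\sigma-s)}\Big)_+,\qquad g=\psi(v).
\]
This $\psi$ is admissible in Step 1, vanishes for $s\le1/2$, and satisfies $\psi''\ge(\psi')^2$ in the sense of distributions. Let $\eta=\eta(x)$ be a radially nonincreasing cutoff between $B_{1/2}$ and $B_{3/4}$, and let $y(t)=\int g\eta^2$. Testing the equation for $v$ with $\psi'(v)\eta^2$ gives
\begin{equation}\label{logineq}
y'+c\int|\nabla g|^2\eta^2\le e(t):=2\int_{\{v>1/2\}}\rho^{-\kappa}|\nabla\eta|^2 .
\end{equation}
By \eqref{weight}, $E=\int_{-1/2}^0e\,dt\le C$.

For $t\in\Sigma$ the weighted Poincar\'e inequality \cite[Lemma 3]{Mo} gives $y^2\le C\int|\nabla g|^2\eta^2$. Hence $Y(t)=y(t)+\int_t^{t_1}e$ satisfies $Y'\le-cy^2\mathbf 1_\Sigma$ on $(-1/2,t_1)$. If $y(t_1)>2E$, then $y\ge Y/2$ on this interval. In that case $(1/Y)'\ge(c/4)\mathbf 1_\Sigma$, and so $y(t_1)\le4/(c|\Sigma|)$. In either case $y(t_1)\le C$.

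Integrating \eqref{logineq} from $t_1$ on, we bound $y$ and $\iint|\nabla g|^2\eta^2$ on $(t_1,0]$. By Poincar\'e's inequality $\|g\|_{L^2(Q_{2\delta})}\le C$, and by \eqref{sup} $g\le C$ in $Q_\delta$. The constant does not depend on $\sigma$, and we let $\sigma\to0$.
\end{proof}

We shall apply the lemma in the following way. If $w$ is not constant, let $\bar w$ be the midpoint of its range in $Q_1$. One of the two functions $v=\pm2(w-\bar w)/\osc_{Q_1}w$ is nonpositive on at least half of $Q_{1/2}$. If \eqref{H} holds for that function, then
\begin{equation}\label{decay}
\osc_{Q_\delta}w\le(1-c/2)\osc_{Q_1}w .
\end{equation}

\subsection{The parabolic regime}

\begin{proposition}\label{parab}
Let $u$ be a solution in $Q_1$ with $|w|\le1$ and $O(0,0,1)\le T$. There are $c,\delta\in(0,1/4)$, depending on $T$, such that:

{\rm(i)} either $|w|\le1-c$ throughout $Q_\delta$, or $|w|\ge1/2$ throughout $Q_\delta$;

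{\rm(ii)} if $|w|\ge1/2$ in $Q_1$, then $\osc_{Q_\delta}w\le(1-c)\osc_{Q_1}w$.
\end{proposition}

\begin{proof}
At all times $O(0,t,1)\le T+2$, so \eqref{ell} bounds $\rho$ in $B_{1/2}\times(-1,0]$. The scaling \eqref{scal} with $r=1/2$ and $a=2^{-p'}$ does not change the values of $w$. After this scaling and the subtraction of a constant, we may assume that $|u|,\rho\le\Lambda(T)$ in $Q_1$.

By \eqref{hardyP}, an inequality of the form \eqref{H} holds whenever $|\nabla w|\le|\nabla v|$ and $|w|\ge1/2$ on $\{v>0\}$. Thus (ii) follows from \eqref{decay}.

For (i), let $\mu>0$ be a small number, fixed below. Suppose first that both $\{w\le3/4\}$ and $\{w\ge-3/4\}$ have measure at least $\mu$ in $Q_{1/2}$. Lemma~\ref{posit}, applied to $v=4w-3$ and to $v=-4w-3$, gives the first alternative.

Otherwise, changing the sign of $u$ if necessary, $|\{w\le3/4\}\cap Q_{1/2}|<\mu$. In Proposition~\ref{dq} fix $\tau\le\tau_0$ with $C\tau^{1/32}\le1/8$. The quotient $w_\tau=(u(t)-u(t-\tau))/\tau$ is a time average of $w$, so
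\[
\iint_{Q_{3/8}}(\tfrac34-w_\tau)_+\le\iint_{Q_{1/2}}(\tfrac34-w)_+\le2\mu .
\]
It is also Lipschitz in $(x,t)$, with constant $C/\tau$. If $\mu=\mu(T)$ is small enough, it follows that $w_\tau\ge5/8$ in $Q_{1/4}$. Proposition~\ref{dq}, applied to $-u$, gives $w\ge1/2$ in $Q_{1/8}$.
\end{proof}

\section{The intrinsic iteration. Proof of Theorem \ref{reduction}}\label{sec.iter}

Throughout this section we assume property (L).

\subsection{Unique continuation at low frequency}

\begin{lemma}\label{persist}
There are $N\ge2$ and $T_0\ge1$ with the following property. Let $u$ be a solution, and suppose that at some fixed time $|w|\le1$ in $B_{Nr}(x)$,
\[
\Psi(x,r)\ge T_0,\qquad\text{and}\qquad\Psi(x,s)\le300\,\Psi(x,r)\quad\text{for }r\le s\le Nr .
\]
Then $\Psi(x,s)\ge N^{-3}\Psi(x,s')$ whenever $0<s\le s'\le r$.
\end{lemma}

\begin{proof}
We first show that, for suitable $N$ and $T_0$, the hypotheses imply
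\begin{equation}\label{rise}
\Psi(s)>300\,\Psi(r)\qquad\text{for some }s\in[r/N,r).
\end{equation}
If not, there are counterexamples $u_j$ with $N=T_0=j$. By translation and scaling we may take $x=0$ and $r=1$. Subtract $u_j(0)$ and divide by $O(1)\ge j$. The new functions solve $\dv(\rho^{p-2}\nabla u)=f_j$ in $B_j$, with $|f_j|\le j^{-\theta}$, and satisfy
\[
O(1)=1,\qquad O(s)\le300\,s^{p'}\quad\text{for }1/j\le s\le j .
\]
Taking $s=1/j$ we see that their parameters $\e_j$ tend to zero. By \eqref{ell} a subsequence converges in $C^1_{\rm loc}(\RR^n)$ to a $p$-harmonic function $h$ with $|h(x)|\le300|x|^{p'}$ and $\osc_{B_1}h=1$. This contradicts (L), and \eqref{rise} is proved.

Let $r_0=r$, and let $r_1$ be the largest $s<r_0$ with $\Psi(s)=300\,\Psi(r_0)$. Then $r_1\ge r_0/N$ and $\Psi\le\Psi(r_1)$ on $[r_1,Nr]$, so the hypotheses hold at $r_1$. By induction we obtain radii $r_{i+1}\in[r_i/N,r_i)$ with $\Psi(r_{i+1})=300\,\Psi(r_i)$ and $\Psi\le\Psi(r_{i+1})$ on $[r_{i+1},r]$. They tend to zero because $\Psi(r_i)\to\infty$. Since $O$ is nondecreasing, for $s\in[r_{i+1},r_i]$ and $s'\in[s,r]$ we have $\Psi(s)\ge N^{-p'}\Psi(r_{i+1})\ge N^{-3}\Psi(s')$.
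\end{proof}

We now fix the constants. Let $m_0$ be given by Lemma~\ref{hardyE} for $\Lambda=28N^3$. Choose
\[
T\ge32\,T_0\qquad\text{with}\qquad\big(T/(32N^3)\big)^{-\theta}\le m_0 .
\]
Let $c$ and $\delta$ be given by Proposition~\ref{parab} for this $T$, with $\delta$ decreased so that $\delta\le1/(4N)$. From now on $\Psi(s)=\Psi(0,0,s)$. A solution in $Q_1$ is called \emph{normalized} if
\[
|w|\le1\ \text{ in }Q_1\qquad\text{and}\qquad\Psi(s)\le T\ \text{ for }\tfrac1{4N}\le s\le1 .
\]
A normalized solution is called \emph{steep} if $\Psi(s)>T/2$ for some $s\in[\delta/(4N),\delta]$.

\subsection{The elliptic regime}

\begin{proposition}\label{ellip}
There are $C$ and $\alpha_1>0$ such that every steep solution satisfies
\[
\osc_{Q_R}w\le CR^{\alpha_1}\osc_{Q_1}w\qquad\text{for }0<R\le1 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. Steepness at nearby points.} Let $r_*$ maximize $\Psi$ on $[\delta/(4N),1/(4N)]$, and put $\Psi_*=\Psi(r_*)$. Then $\Psi_*>T/2\ge16$, and $\Psi\le2\Psi_*$ on $[r_*,1]$. Let
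\[
(y,t)\in P=B_{r_*}\times(-r_*^{p'},0].
\]
As $|w|\le1$, oscillations at the times $t$ and $0$ differ by at most $2r_*^{p'}$. The inclusions $B_{r_*}\subset B_{2r_*}(y)$ and $B_s(y)\subset B_{2s}$ therefore give
\[
\Psi(y,t,2r_*)\ge\Psi_*/16\ge T_0,\qquad\Psi(y,t,s)\le17\,\Psi_*\quad\text{for }2r_*\le s\le2Nr_* .
\]
Since $16\cdot17<300$, Lemma~\ref{persist} applies at $(y,t)$ with radius $2r_*$. For all $(y,t)\in P$ and $0<s\le s'\le2r_*$ we obtain
\begin{equation}\label{star}
\Psi(y,t,s)\ge N^{-3}\Psi(y,t,s'),\qquad\Psi(y,t,s)\ge\frac T{32N^3}\ge m_0^{-1/\theta}.
\end{equation}

\noindent\textbf{Step 2. Intrinsic cylinders.} Put $a_r=O(0,0,r)$, $\tau_r=r^pa_r^\kappa$ and $C_r=B_r\times(-\tau_r,0]$. For $r\le r_*$ we have $r^{p'}\le a_r\le T$, and hence
\[
r^3\le r^{p'}\le\tau_r\le T^\kappa r^p .
\]
Choose $r_1=r_1(n,p)\le\delta/(8N)$ so small that $\tau_r\le r_*^{p'}$ for $r\le r_1$. For such $r$ consider $\bar u=u_{r,a_r}$ in $B_3\times(-1,0]$, and mark its quantities with a bar. By \eqref{scal} and \eqref{star},
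\[
|\bar u_t|\le r^pa_r^{-\theta}=\Psi(r)^{-\theta}\le m_0<\tfrac14,\qquad\bar O(0,0,1)=1 .
\]
It follows that $\bar O(y,t,2)\ge1/2$ for $(y,t)\in Q_1$. The first inequality in \eqref{star} now gives, for $(y,t)\in Q_1$ and $s\le1$,
\[
\bar O(0,t,3)\le27N^3+1,\qquad\bar O(y,t,s)\ge\frac{s^{p'}}{16N^3},\qquad\bar O(y,t,2s)\le8N^3\,\bar O(y,t,s).
\]
So Lemma~\ref{hardyE} applies to every time slice of $\bar u$, and \eqref{decay} holds for $\bar u$. Since $\tau_{\sigma r}\le\sigma\tau_r$ for $\sigma\le1$, this means that
\[
\osc_{C_{\delta_1r}}w\le(1-c_1)\osc_{C_r}w\qquad\text{for all }r\le r_1,
\]
with $c_1,\delta_1\in(0,1)$ depending only on $n$ and $p$. We iterate and use $Q_{r^3}\subset C_r$.
\end{proof}

\subsection{End of the proof of Theorem \ref{reduction}}

\textbf{Step 1. Normalized solutions.} We claim that every normalized solution $u_0$ satisfies
\begin{equation}\label{holder}
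\osc_{Q_R}\partial_tu_0\le CR^\alpha\qquad\text{for }0<R\le1 .
\end{equation}
We construct normalized solutions $u_j$, with $w_j=\partial_tu_j$, and stop at the first index $J$ for which $u_J$ is steep. If there is no such index, let $J=\infty$. For $j<J$ put $M_j=1$ if $|w_j|\ge1/2$ throughout $Q_\delta$, and $M_j=1-c$ otherwise. By Proposition~\ref{parab}(i), $|w_j|\le M_j$ in $Q_\delta$. Define
\[
u_{j+1}=(u_j)_{\delta,a},\qquad a=\delta^{p'}M_j^{1/\theta}.
\]
This scaling divides $w_j$ by $M_j$, and its time factor $\delta^{p'}M_j^{\kappa/\theta}$ lies in $[\delta^4,\delta]$. Also $\Psi_{j+1}(s)=M_j^{-1/\theta}\Psi_j(\delta s)\le2\Psi_j(\delta s)$. As $u_j$ is not steep, $u_{j+1}$ is normalized.

Let $D_j\supset Q_{\delta^{4j}}$ be the cylinder which corresponds, in the variables of $u_0$, to the domain $Q_1$ of $u_j$. As long as $M_j=1-c$, the bound for $|w_0|$ on $D_j$ decreases by the factor $1-c$ at each step. Once $M_j=1$, we have $|w_i|\ge1/2$ in $Q_1$ for all $i>j$. From then on the oscillation decreases by the same factor, by Proposition~\ref{parab}(ii). Thus
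\[
\osc_{D_j}w_0\le2(1-c)^{j-1}\qquad\text{for }j\le J .
\]
Choose $0<\alpha<\min\{1,\alpha_1\}$ with $\delta^{4\alpha}\ge1-c$. Then \eqref{holder} holds for $R\ge\delta^{4J}$. For smaller $R$, Proposition~\ref{ellip} applied to $u_J$ gives
\[
\osc_{Q_R}w_0\le C(R\delta^{-4J})^\alpha\osc_{D_J}w_0\le CR^\alpha .
\]

\noindent\textbf{Step 2. Weak solutions.} By translation and scaling we may assume that $(x_0,t_0)=(0,0)$ and $K=R=1$. Let $u^\e$ be the approximations of Appendix A2. They satisfy $|u^\e|\le1$ and $\rho\le C$ in $Q_1$. Proposition~\ref{dq}, with $r=3/4$, $\tau=\tau_0$ and $L=2/\tau_0$, applies to $\pm u^\e$ and gives $|u^\e_t|\le C$ in $Q_{1/2}$.

Move the origin to any point of $Q_{1/4}$ and apply \eqref{scal} with $a=\sqrt r$. The new solution has $|w|\le Cr^{p-\theta/2}$ and $O(0,0,1)\le C\sqrt r$. It is therefore normalized for some small $r=r(n,p)$. By \eqref{holder}, used at the later of any two given points, the functions $u^\e_t$ are bounded in $C^\alpha(Q_{1/4})$ uniformly in $\e$. Letting $\e\to0$ we obtain \eqref{mainest}.\qed

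\section{The Liouville property. Proof of Theorem \ref{liouville}}\label{sec.liou}

Let $h$ be $p$-harmonic in $\RR^n$ and satisfy \eqref{growth}, and write $k=p'$. By Appendix A1,
\begin{equation}\label{hbounds}
|\nabla h(x)|\le C|x|^{1/\theta},\qquad\int_{B_R}|D^2h|^2\le CR^{n+2k-4}\quad\text{for all }R>0 .
\end{equation}
It suffices to show that $h$ is affine, since \eqref{growth} then forces $h=0$. This is obvious for $n=1$.

\subsection{All dimensions, $7/4\le p<2$}

We work in the Gaussian variables used by Lee and Oh \cite{LO} for $p>2$. Matrices carry the Frobenius norm.

\medskip
\noindent\textbf{Step 1. Hermite expansion.} Let $\EE$ denote integration against the standard Gaussian measure in $y\in\RR^n$, and $\|\cdot\|$ the associated $L^2$ norm. Put
\[
U(t,y)=e^{-kt}h(e^ty),\qquad M=D_y^2U,\qquad F=\Delta_yU,\qquad t\in\RR .
\]
By \eqref{growth} and \eqref{hbounds}, the norms $\|U\|$, $\|U_t\|$ and $\|M\|$ are bounded uniformly in $t$. The equation says that almost everywhere
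\begin{equation}\label{nondiv}
F=\kappa\,M\nu\cdot\nu
\end{equation}
for a unit vector $\nu=\nu(t,y)$. On the critical set $M=0$ almost everywhere, so any $\nu$ will do there.

Let $U_j$ and $F_j$ be the components of degree $j$ in the Hermite expansion. The operator $-\Delta+y\cdot\nabla$ acts on them as multiplication by $j$. Since $y\cdot\nabla U=U_t+kU$,
\begin{equation}\label{ode}
\partial_tU_j=(j-k)U_j+F_j .
\end{equation}
The constant matrix $M_0=\EE M=D^2U_2$ satisfies
\begin{equation}\label{herm}
|M_0|^2=2\|U_2\|^2,\qquad\|M-M_0\|^2=\sum_{j\ge3}j(j-1)\|U_j\|^2 .
\end{equation}

\noindent\textbf{Step 2. A strict inequality.} Let $G(t)=\sum_{j\ge2}(j-k)^2\|U_j\|^2$. By \eqref{herm}, $G$ is bounded. We claim that
\begin{equation}\label{gap}
\sum_{j\ge2}\|F_j\|^2\le(1-c)\,G(t)\qquad\text{for some }c=c(p)>0 .
\end{equation}
Let $\sigma$ be the mean of the largest and the smallest eigenvalue of $M_0$. Then $|M_0\nu\cdot\nu-\sigma|\le|M_0|/\sqrt2$ for every unit vector $\nu$. For $b\in(0,1)$ and $\lambda>0$ it follows that
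\[
(M\nu\cdot\nu-\lambda\sigma)^2\le\Big(|M-\lambda M_0|+\frac{\lambda|M_0|}{\sqrt2}\Big)^2\le\frac{|M-\lambda M_0|^2}b+\frac{\lambda^2|M_0|^2}{2(1-b)} .
\]
We have $\EE|M-\lambda M_0|^2=\|M-M_0\|^2+(1-\lambda)^2|M_0|^2$. Choose $\lambda=2(1-b)/(2-b)$. Subtracting from $F$ a number independent of $y$ does not change $F_j$ for $j\ge2$. Hence \eqref{nondiv} gives
\[
\sum_{j\ge2}\|F_j\|^2\le\kappa^2\Big(\frac{|M_0|^2}{2-b}+\frac{\|M-M_0\|^2}b\Big).
\]
Now $k-2=\kappa/\theta$ and $3-k=(1-2\kappa)/\theta$, and $j(j-1)/(j-k)^2$ is decreasing for $j\ge3$. In view of \eqref{herm}, the claim holds if some $b\in(0,1)$ satisfies
\[
\frac{6\kappa^2\theta^2}{(1-2\kappa)^2}<b<2(1-\theta^2).
\]
For $\kappa\le1/4$ the upper bound is at most $7/8$. The interval is nonempty exactly when
\[
3\kappa(1-\kappa)^2<(2-\kappa)(1-2\kappa)^2 .
\]
On $(0,1/4]$ the left side increases and the right side decreases. At $\kappa=1/4$ they equal $27/64$ and $28/64$. This proves \eqref{gap}.

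\medskip
\noindent\textbf{Step 3. Conclusion.} By \eqref{ode},
\[
\|F_j\|^2\ge(j-k)^2\|U_j\|^2-(j-k)\frac d{dt}\|U_j\|^2 .
\]
Integrate over $(t_1,t_2)$, sum over $j\ge2$, and use \eqref{gap}. Since $k$ is not an integer, we get
\[
c\int_{t_1}^{t_2}G\,dt\le C\big(G(t_1)+G(t_2)\big).
\]
As $G$ is bounded, it is integrable on $\RR$. We can therefore let $t_1\to-\infty$ and $t_2\to\infty$ along sequences on which $G\to0$. So $G\equiv0$, and $h$ is affine.\qed

\subsection{The plane, $3/2<p<2$}

Suppose that $h$ is not affine. Its complex gradient $f=h_{x_1}-ih_{x_2}$ is then a nonconstant quasiregular map \cite{Ma}. Its zeros are isolated, and $h$ is real analytic away from them.

\medskip
\noindent\textbf{Step 1. The gradient is a homeomorphism.} Following \cite{BK}, let $a=\sqrt\theta$ and $V=|f|^{a-1}f$, which is again quasiregular. At a noncritical point take an orthonormal frame whose second vector is $\nabla h/|\nabla h|$. In this frame, for some $s$ and $g$,
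\[
D^2h=\begin{pmatrix}-\theta s&g\\ g&s\end{pmatrix},\qquad
D\big(|\nabla h|^{a-1}\nabla h\big)=|\nabla h|^{a-1}\begin{pmatrix}-\theta s&g\\ ag&as\end{pmatrix}.
\]
The last matrix has squared norm $(1+\theta)(g^2+\theta s^2)$ and determinant $-a(g^2+\theta s^2)$. So $V$ has distortion $\mathcal K=\theta^{-1/2}$. By \eqref{hbounds}, $|V(x)|\le C|x|^{\mathcal K}$.

By the Sto\"ilow factorization \cite{AIM}, $V=P\circ\chi$, where $P$ is entire and $\chi$ is a $\mathcal K$-quasiconformal homeomorphism of the plane. For large $|x|$ such a map satisfies $|x|\le C|\chi(x)|^{\mathcal K}$. Hence $|P(\zeta)|\le C|\zeta|^{1/\theta}$ for large $|\zeta|$. Since $1/\theta<2$, $P$ is affine. Thus $\nabla h$ is a homeomorphism of $\RR^2$ fixing the origin.

\medskip
\noindent\textbf{Step 2. The hodograph.} We argue as in \cite{IM}. At a point $x\ne0$, the first nonzero Taylor term of $h$ of degree $m\ge2$ is harmonic after a linear change of variables. So $\nabla h$ has local degree $1-m$ there. By injectivity $m=2$, and $\det D^2h(x)\ne0$.

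The Legendre transform $h^*(\xi)=x\cdot\xi-h(x)$, where $\xi=\nabla h(x)$, is therefore smooth for $\xi\ne0$, with $\nabla h^*(\xi)=x$. In particular $h^*(\xi)=o(|\xi|)$ as $\xi\to0$. In polar coordinates $\xi=re^{i\phi}$ it solves
\[
h^*_{rr}+\theta\big(r^{-1}h^*_r+r^{-2}h^*_{\phi\phi}\big)=0 .
\]
Its $j$-th Fourier coefficient is a combination of $r^{\gamma_j^-}$ and $r^{\gamma_j^+}$, where $\gamma_j^\pm$ are the roots of $\gamma^2-\kappa\gamma-\theta j^2=0$. We have $\gamma_j^-\le0$, $\gamma_0^+=\kappa$ and $\gamma_{\pm1}^+=1$. Since $h^*=o(r)$, only the powers $r^{\gamma_j^+}$ with $|j|\ge2$ occur. By Parseval's identity and interior estimates,
\[
|x|=|\nabla h^*(\xi)|\le C|\xi|^{\gamma_2^+-1}\qquad\text{for small }\xi .
\]
Moreover $\gamma_2^+>p$, because $p^2-\kappa p-4\theta=2\theta(p-2)<0$. So $|x|=o(|\xi|^\theta)$ as $\xi\to0$, whereas \eqref{hbounds} says that $|x|\ge c|\xi|^\theta$. This contradiction proves Theorem~\ref{liouville}, and with it Theorem~\ref{main}.\qed

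\section{Classical solutions. Proof of Corollary \ref{classical}}\label{sec.class}

We work in a compact subcylinder, and all constants are uniform in $t$. By Theorem~\ref{main} each slice solves $\Delta_pu=w$ with $w$ bounded in $C^\alpha$. Fix $1<\beta<\min\{\beta_0,1/\theta\}$, with $\beta_0$ as in Appendix A3.

By \eqref{bdn}, \eqref{ell} and compactness, there are $\lambda,\sigma\in(0,1/4)$ such that
\[
|\nabla v|\le1\ \text{ and }\ |\Delta_pv|\le\sigma\ \text{ in }B_1,\quad|\nabla v(0)|\le\sigma
\qquad\Longrightarrow\qquad|\nabla v|\le\lambda^\beta\ \text{ in }B_\lambda .
\]
The rescaling $v\mapsto\lambda^{-1-\beta}v(\lambda\,\cdot)$ multiplies $\Delta_pv$ by $\lambda^{1-\beta\theta}\le1$. We may thus iterate as long as the rescaled gradient at the centre is at most $\sigma$. Applied to a small fixed multiple of $u(\cdot,t)$, this gives, for small $r$,
\begin{equation}\label{graddecay}
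\sup_{B_r(x)}|\nabla u|\le C\big(|\nabla u(x)|+r^\beta\big).
\end{equation}
In particular $D^2u$ exists and vanishes at the critical points.

Let $m=|\nabla u(x)|>0$ and $r=r(x)=c\,m^{1/\beta}$, with $c$ small. Put $v(y)=(u(x+ry)-u(x))/(rm)$. Then $|\nabla v(0)|=1$, and $|\nabla v|\le C$ in $B_1$ by \eqref{graddecay}. Also $\Delta_pv=rm^{-\theta}w(x+r\,\cdot)$ is bounded in $C^\alpha$, because $\beta\theta<1$. By \eqref{ell}, $|\nabla v|\ge1/2$ in a ball of fixed radius. There the equation is uniformly elliptic with H\"older coefficients. With $\alpha_2=\min\{\alpha,\alpha_0,\beta-1\}$, the Schauder estimates give
\[
|D^2u(x)|\le Cr(x)^{\beta-1},\qquad[D^2u]_{C^{\alpha_2}(B_{c'r(x)}(x))}\le Cr(x)^{\beta-1-\alpha_2}\le C .
\]
Take two points with $r(y)\le r(x)$, where $r=0$ at critical points. If $|x-y|<c'r(x)$ we use the second bound, and otherwise the first one at both points. In both cases $|D^2u(x)-D^2u(y)|\le C|x-y|^{\alpha_2}$. Finally, $u$ is Lipschitz in $t$ and bounded in $C^{2,\alpha_2}$ in $x$, so $D^2u$ is H\"older continuous in $t$ by interpolation.\qed

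\section{Panorama, open problems and related work}\label{sec.pan}

\begin{itemize}
\item[(I)] \textsl{$7/4\le p<2$, or $n\le2$ and $3/2<p<2$.} The time derivative is H\"older continuous, and for $n\le3$ the solutions are classical. The restriction $n\le3$ enters only through \eqref{bdn}.

\item[(II)] \textsl{$n\ge3$ and $3/2<p<7/4$.} Only property (L) is missing, and we have not proved it. It is used once, in Lemma~\ref{persist}.

\item[(III)] \textsl{$1<p\le3/2$.} We prove nothing here. The solution $u=t+|x_1|^{p'}/p'$ has diffusivity $|x_1|^{-(2-p)/(p-1)}$, which is locally integrable only for $p>3/2$. So the diffusivity satisfies no Hardy inequality in this range, and another method is needed. We do not know whether $u_t$ is always continuous.
\end{itemize}

Several ingredients have precedents. The two alternatives of Proposition~\ref{parab} parallel those of Kim and Yun \cite{KY}, who also use a difference quotient in time to handle the region where $u_t$ may vanish. Their problem is a lack of lower ellipticity, and the regime of Proposition~\ref{ellip} does not occur at critical points when $p>2$. The test functions in Lemma~\ref{bochner} are of the kind used by Damascelli and Sciunzi \cite{DS} to integrate negative powers of the gradient when the source has a sign. Lemma~\ref{posit} adapts Moser's logarithmic estimate \cite{Mo}. Lemma~\ref{persist} is a three-annulus argument of a familiar type, and \eqref{gap} is an estimate of Cordes type in the setting of \cite{LO}. Proposition~\ref{dq} is included for its sharp one-sided form; for the boundedness of $u_t$ see also \cite{LLYZ,TD}.

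\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{A1. Elliptic estimates}

There are $C$ and $\alpha_0\in(0,1)$, depending only on $n$ and $p$, such that if $\e\ge0$ and $\dv(\rho^{p-2}\nabla u)=f$ in $B_{2s}(x)$, then
\begin{equation}\label{ell}
\sup_{B_s(x)}\rho+s^{\alpha_0}[\nabla u]_{C^{\alpha_0}(B_s(x))}\le C\Big(\frac{O(x,2s)}s+\big(s\|f\|_\infty\big)^{1/\theta}\Big).
\end{equation}
For $\e=0$ this is the scaled form of the estimate in \cite{DiB83,To}. For $\e>0$, apply that case to $u(x)+\e x_{n+1}$ in dimension $n+1$.

For $p<2$, a $p$-harmonic function $h$ belongs to $W^{2,2}_{\rm loc}$, satisfies the equation in nondivergence form almost everywhere, and obeys $\int_{B_R}|D^2h|^2\le CR^{n-2}\sup_{B_{2R}}|\nabla h|^2$; see \cite[Chapter 4]{Li2}.

\subsection*{A2. Approximation}

Let $u$ be a locally bounded weak solution near $\overline{Q_2}$, with $|u|\le1$ in $Q_2$. It is continuous \cite{DiB}, and is a viscosity solution \cite{JLM}. For $0<\e<1$ let $u^\e$ solve \eqref{reg} in $Q_2$, with the values of $u$ on the parabolic boundary. By \cite{IJS}, $u^\e$ is smooth in $Q_2$, $|u^\e|\le1$, $|\nabla u^\e|\le C(n,p)$ in $Q_1$, and $u^\e\to u$ uniformly as $\e\to0$.

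\subsection*{A3. Decay at critical points}

Let $n\le3$ and $4/3\le p<2$. There are $\beta_0>1$ and $C$ such that every $p$-harmonic function $h$ in $B_1$ with $|\nabla h|\le1$ and $\nabla h(0)=0$ satisfies
\begin{equation}\label{bdn}
|\nabla h(x)|\le C|x|^{\beta_0}.
\end{equation}
This is trivial for $n=1$. For $n=2,3$ it is contained in the work of Behn, Diening and Nowak \cite[Theorems 1.2 and 4.9]{BDN}, who prove a uniform $C^{2,\delta}$ estimate and show that the Hessian vanishes on the critical set. The qualitative planar result goes back to \cite{IM}.

\end{document}
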